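\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\gcp}{\gamma_{\mathrm{cp}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Linear groups as products of three conjugate subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20H20, 20D40, 20E05, 20E42}
\keywords{double cosets, triple factorization, linear groups, ping-pong}

\begin{abstract}
Let $G$ be a non-solvable linear group, of any cardinality and over any field.
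We show that $G=(AxA)^{2}=AA^{x}A$ for some proper subgroup $A$ and some
$x\in G$. For finite $G$ this is a theorem of Cannon, Garonzi, Levy, Mar\'oti
and Simion. We also show that $A$ can be chosen to be a non-abelian free group
exactly when $G$ contains a non-abelian free subgroup of cardinality $|G|$. The
proof uses $BN$-pairs for periodic groups, and a ping-pong construction with
$|G|$ generators for the others. The theorem does not extend to locally finite
groups or to finitary linear groups.
\end{abstract}

\maketitle

\section{Introduction}

For a group $G$, let $\gcp(G)$ be the least $m$ for which $G=A_{1}\cdots A_{m}$,
where the $A_{i}$ are conjugates of one proper subgroup, and put
$\gcp(G)=\infty$ if there is no such factorization. Two conjugates never
suffice, so $\gcp(G)\geq 3$. Garonzi and Levy \cite{GL} introduced this
invariant and bounded it by $36$ on finite non-solvable groups. Cannon, Garonzi,
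Levy, Mar\'oti and Simion then proved that every finite non-solvable group is
the square of a double coset of a proper subgroup, and hence has $\gcp(G)=3$
(\cite{CGLMS}, Theorem 2). They obtained the same conclusion for groups, finite
or not, having a $BN$-pair with a non-trivial finite Weyl group, and so for
non-solvable connected reductive algebraic groups.

Our main result replaces finiteness by linearity. A group is \emph{linear} if it
embeds in $\GL_{n}(K)$ for some $n$ and some field $K$. We write $A<G$ for a
proper subgroup, and $A^{x}=x^{-1}Ax$.

\begin{theorem}
\label{Th_main}Let $G$ be a non-solvable linear group. Then $G$ has a maximal
subgroup $A$ and an element $x$ such that
\[
G=(AxA)^{2}=AA^{x}A,
\]
and so $\gcp(G)=3$. If $G$ is not virtually solvable, then $A$ can be chosen of
infinite index.
\end{theorem}

\begin{remark}
We use the finite case and do not reprove it. It is needed only when $G$ is
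virtually solvable. The finite case also yields the first assertion for finitely
generated $G$, since by theorems of Mal'cev and Zassenhaus such a group has a
finite non-solvable quotient. In general no such quotient exists, as infinite
simple linear groups show.
\end{remark}

For most infinite linear groups the factors can even be taken to be free.
Counting gives an obvious necessary condition, and it turns out to be
sufficient. Denote by $R(G)$ the largest solvable normal subgroup of a linear
group $G$.

\begin{theorem}
\label{Th_free}For a linear group $G$ the following are equivalent:

(a) $G=(AxA)^{2}=AA^{x}A$ for some non-abelian free $A<G$ and some $x\in G$.

(b) $G$ has a non-abelian free subgroup of cardinality $|G|$.

(c) $G/R(G)$ is not periodic, and $|G/R(G)|=|G|$.
\end{theorem}

For example, $\mathrm{SL}_{n}(\mathbb{Z})$ and $\GL_{n}(\mathbb{C})$ for
$n\geq2$, and $\mathrm{SO}_{3}(\mathbb{R})$, are products of three conjugate
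free subgroups. By the Tits alternative \cite{Tits}, so is every finitely
generated linear group which is not virtually solvable.

The first assertion of Theorem \ref{Th_main} passes to every group with a
non-solvable linear quotient, such as a non-solvable connected Lie group. It
also gives a result over rings.

\begin{corollary}
\label{Cor_rings}Let $\Lambda$ be a commutative ring and $G\leq\GL_{n}(\Lambda)$.
Suppose that $G$ is not locally solvable, or that $\Lambda$ is Noetherian and
$G$ is not solvable. Then $G=(AxA)^{2}$ for some $A<G$ and $x\in G$.
\end{corollary}

For solvable groups there is an elementary criterion. Together with Theorem
\ref{Th_main}, it characterizes the linear groups with $\gcp(G)=3$.

\begin{proposition}
\label{Prop_solvable}A solvable group $G$ has $\gcp(G)=3$ if and only if it has
a quotient $W\rtimes H$, with $W$ a non-zero abelian group, such that $W=O-O$
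for some $H$-orbit $O\subseteq W$. It is the square of a double coset of a
proper subgroup if and only if the same holds with $O+O$ in place of $O-O$.
\end{proposition}

\begin{remark}
\label{Rem_21}Remark 1 of \cite{CGLMS} asks whether a group with $\gcp(G)=3$ must
be the square of a double coset of a proper subgroup. By Theorem \ref{Th_main}
no non-solvable linear group is a counterexample. The non-abelian group of order
$21$ is one.
\end{remark}

It is natural to ask whether linearity can be weakened in turn, at least for
groups which are not locally solvable. The next result rules out the nearest
candidates.

\begin{proposition}
\label{Prop_wreath}Let $T$ be a non-abelian simple group, and let $P$ be a
locally nilpotent transitive permutation group on an infinite set $I$. Then the
restricted wreath product $G=T\wr_{I}P$ has $\gcp(G)=\infty$.
\end{proposition}

Take $T=\mathrm{Alt}(5)$. For $P=I=\mathbb{Z}$ the group $G$ is finitely
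generated. If $P$ is the union of a chain of Sylow $2$-subgroups of the groups
$\mathrm{Sym}(2^{n})$, then $G$ is a finitary permutation group, so it is both
locally finite and finitary linear. Neither example is locally solvable.

We end the introduction with related work. Factorizations of finite groups by
conjugates of solvable or nilpotent subgroups, and of point stabilizers, are
studied in \cite{GLMS1} and \cite{GLMS2}. Our treatment of periodic groups
adapts the normalizer argument of \cite{GL} and \cite{CGLMS}. For the other
groups we use the method of Tits \cite{Tits}, as developed by Margulis and
Soifer \cite{MS}, who obtained maximal subgroups of infinite index from
profinitely dense free subgroups. The construction closest to ours is that of
Gelander and Glasner \cite{GG} (see also \cite{GGS}). In a countable
non-periodic linear group of the kind considered in Section \ref{Sect_AST}, they
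place a free generator of a subgroup $D$ in each non-trivial double coset of a
$2$-generator subgroup $F$. This amounts to a factorization $FDF$, in which $F$
and $D$ are not conjugate. In our construction all three factors come from a
single free group, and countability is not assumed.

\section{Double cosets and maximal subgroups}

We begin with some elementary observations. Call $A\leq G$ \emph{profinitely
dense} if $AN=G$ for every normal subgroup $N$ of finite index.

\begin{lemma}
\label{Lem_basic}Let $G$ be a group, $A<G$ and $x\in G$.

1. If $G=(AxA)^{2}$, then $G=AA^{x}A$.

2. If $G$ is a product of finitely many conjugates of $A$, then $A$ lies in a
maximal subgroup $M$, and $M$ is not normal. If moreover $A$ is profinitely
dense, then $M$ has infinite index.

3. Each of the equalities $G=(AxA)^{2}$ and $G=AA^{x}A$ persists when $A$ is
enlarged, and when we take preimages under an epimorphism onto $G$.
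\end{lemma}

\begin{proof}
1. This is part of \cite{CGLMS}, Theorem 1: from $1\in AxAxA$ we get
$AxA=Ax^{-1}A$.

2. The group $G$ is generated by $A$ and a finite set, so $M$ exists by Zorn's
lemma. Its conjugates generate $G$, so it is not normal. If $M$ has finite
index, then so does its core $N$, and $AN\leq M<G$.

3. This is immediate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_solvable}]
By \cite{CGLMS}, Theorem 1, we have $\gcp(G)=3$ if and only if
$G=(Ax^{-1}A)(AxA)$ for some $A<G$ and $x\in G$. In a group $W\rtimes H$, an
element $x\in W$ with $H$-orbit $O$ satisfies $HxH=OH=HO$. Hence
\[
(Hx^{-1}H)(HxH)=(O-O)H,\qquad (HxH)^{2}=(O+O)H,
\]
and both conditions are sufficient by Lemma \ref{Lem_basic}. Conversely, given
either factorization, we may take $A$ maximal and factor out its core. Let $W$
be the last non-trivial term of the derived series. Then $G=WA$, and $W\cap A$
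is normal in $G$, hence trivial. The double coset $AxA$ meets $W$, so we may
take $x\in W$ and apply the displayed formulas with $H=A$.
\end{proof}

\begin{proof}[Proof of Remark \ref{Rem_21}]
The orbit $O=\{1,2,4\}\subseteq\mathbb{Z}/7$ has $O-O=\mathbb{Z}/7$, so
$\gcp(G)=3$. If $G=(AxA)^{2}$, then $AxA$ is closed under inversion. Its size
$|A|^{2}/|A\cap A^{x}|$ is odd, so it contains an element equal to its own
inverse. This element is $1$, whence $x\in A$ and $A=G$.
\end{proof}

\section{Groups of almost simple type\label{Sect_AST}}

In this section we isolate the quotients in which the factorizations will be
constructed. Let $K$ be an algebraically closed field, and let $k$ be the
algebraic closure of its prime field. Algebraic groups are identified with their
$K$-points, and their modules are rational and finite-dimensional. The words
open, closed and dense always refer to the Zariski topology. See \cite{MT} for
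background.

Let $\bH\neq1$ be a connected semisimple group of adjoint type. It is the direct
product of its simple factors, which are simple as abstract groups. Its group of
algebraic automorphisms is $\bH\rtimes\Gamma$, where $\Gamma$ is a finite group
of graph automorphisms preserving a maximal torus $\bT$ and a set $\Delta$ of
simple roots. All these objects, and the irreducible $\bH$-modules, are defined
over $k$. The following notion is taken from \cite{GG} and \cite{GGS}.

\begin{definition}
A group $Q\leq\bH\rtimes\Gamma$ is of \emph{almost simple type} if
$Q_{0}:=Q\cap\bH$ is dense in $\bH$ and $Q$ permutes the simple factors of $\bH$
transitively.
\end{definition}

For such a group $Q$,
\begin{equation}
\text{every non-trivial subgroup of $\bH$ normalized by $Q$ is dense in $\bH$.}
\label{Eq_dense}
\end{equation}
Indeed, the closure of such a subgroup is normal in $\bH$, so it is a
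$Q$-invariant product of simple factors.

\begin{lemma}
\label{Lem_reduction}Let $G$ be a linear group which is not virtually solvable.
Then there are epimorphisms $\pi_{i}:G\rightarrow Q_{i}$ ($1\leq i\leq r$,
$r\geq1$) onto groups of almost simple type, such that $Z:=\bigcap_{i}\ker\pi_{i}$
has finite image in $G/R(G)$.
\end{lemma}

\begin{proof}
Let $\bG$ be the closure of $G$ in $\GL_{n}(K)$. The quotient of $\bG^{\circ}$
by its radical is a non-trivial semisimple group; let $\bL$ be its adjoint
group. Then $G$ acts on $\bL$ by algebraic automorphisms. Write
$\bL=\bH_{1}\times\cdots\times\bH_{r}$, where each $\bH_{i}$ is the product of a
$G$-orbit of simple factors, and let $\pi_{i}$ be the action on $\bH_{i}$. The
group $G\cap\bG^{\circ}$ is dense in $\bG^{\circ}$, so its image is a dense
subgroup of $\bH_{i}$. Finally, $Z\cap\bG^{\circ}$ lies in the solvable kernel
of $\bG^{\circ}\rightarrow\bL$, hence in $R(G)$, and it has finite index in $Z$.
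\end{proof}

The next lemma is the key to the uncountable case.

\begin{lemma}
\label{Lem_cover}Let $Q$ be of almost simple type, and let $\mu<|Q|$ be an
infinite cardinal. Then $Q_{0}$ cannot be covered by $\mu$ or fewer proper
closed subsets of $\bH$.
\end{lemma}

\begin{proof}
Let $d$ be least such that $Q_{0}$ is covered by a family $\mathcal{Z}$ of at
most $\mu$ irreducible closed sets of dimension at most $d$. We must show that
$d=\dim\bH$. Call a set \emph{small} if it is covered by at most $\mu$ closed
sets of dimension less than $d$. A union of $\mu$ small sets is small, and
$Q_{0}$ is not small. So there is $X\in\mathcal{Z}$ such that $X\cap Q_{0}$ is
not small, and $\dim X=d$.

For $g\in Q_{0}$ the set $gX\cap Q_{0}$ is not small either. Hence $gX$ meets
some member of $\mathcal{Z}$ in dimension $d$, and by irreducibility
$gX\in\mathcal{Z}$. Thus the closed subgroup $\bL=\{g\in\bH\mid gX=X\}$, whose
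dimension is at most $d$, satisfies $|Q_{0}:Q_{0}\cap\bL|\leq\mu$. By the
descending chain condition on closed sets, the intersection $\mathbf{M}$ of the
$Q$-conjugates of $\bL$ is the intersection of finitely many of them. So
$|Q_{0}:Q_{0}\cap\mathbf{M}|\leq\mu<|Q_{0}|$, and $\mathbf{M}\neq1$. By
(\ref{Eq_dense}), $\mathbf{M}=\bH$, and therefore $d=\dim\bH$.
\end{proof}

\section{Periodic groups\label{Sect_periodic}}

Here we factorize the periodic groups of almost simple type. We quote the
following results.

(P1) The derived length of a solvable linear group of degree $n$ is bounded in
terms of $n$ alone. In particular, locally solvable linear groups are solvable
(Zassenhaus; \cite{We}, Chapter 3).

(P2) A periodic linear group is locally finite. For each prime $\ell$ its
maximal $\ell$-subgroups are conjugate. If $\ell$ is not the characteristic of
the field, they satisfy the minimal condition on subgroups (\cite{We}, Chapters
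2, 4 and 9).

(P3) The order of a finite non-solvable group is even, and is divisible by $3$
or by $5$ (\cite{FT}, \cite{Thompson}).

(P4) An infinite simple periodic linear group is a group of Lie type, possibly
twisted, over a locally finite field (\cite{Be}, \cite{Bo}, \cite{HS},
\cite{Thomas}).

(P5) If a group $T$ has a $BN$-pair with finite Weyl group, and $n_{0}$
represents the longest element, then $T=(Bn_{0}B)^{2}$ (\cite{CGLMS}, Theorem 3).

\begin{lemma}
\label{Lem_monolith}A periodic dense subgroup $P$ of a simple adjoint group
$\bS$ has an infinite simple characteristic subgroup.
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be the set of non-trivial normal subgroups of $P$. Its members
are dense by (\ref{Eq_dense}), so they are non-solvable and no two of them
commute elementwise. Hence $\mathcal{N}$ is closed under finite intersections.
By (P1)--(P3), each member contains an element of order $\ell$ for some
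$\ell\in\{2,3,5\}$ other than the characteristic. A single $\ell$ serves for all
members, since otherwise we could intersect one counterexample for each $\ell$.

Let $L$ be a maximal $\ell$-subgroup of $P$. By conjugacy, $L\cap N\neq1$ for
every $N\in\mathcal{N}$. By the minimal condition one of these intersections is
minimal, and it is then contained in all the others. Thus the characteristic
subgroup $T=\bigcap\mathcal{N}$ is non-trivial, hence dense and infinite.
Applying this conclusion to $T$, we see that the intersection $T_{1}$ of the
non-trivial normal subgroups of $T$ is non-trivial. As $T_{1}\in\mathcal{N}$, we
get $T_{1}=T$, so $T$ is simple.
\end{proof}

\begin{proposition}
\label{Prop_periodic}Let $Q$ be a periodic group of almost simple type. Then
$Q=(AxA)^{2}$ for some profinitely dense $A<Q$ and some $x\in Q$.
\end{proposition}

\begin{proof}
Write $\bH=\bS_{1}\times\cdots\times\bS_{r}$ with simple factors $\bS_i$. Let
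$D_{i}$ be the kernel of the projection of $Q_{0}$ to the first $i$ factors, and
take the least $i$ with $D_{i}=1$. Then $D_{i-1}\neq1$ embeds in $\bS_{i}$. Its
image is normalized by the dense image of $Q_{0}$, so it is dense. By Lemma
\ref{Lem_monolith}, $Q_{0}$ has an infinite simple normal subgroup $T$. The
$Q$-conjugates $T_{1},\ldots,T_{s}$ of $T$ are finite in number and normal in
$Q_{0}$, so they generate $N=T_{1}\times\cdots\times T_{s}\trianglelefteq Q$.

By (P4), each $T_{j}$ is of Lie type over a locally finite field, say of
characteristic $p$. It has a standard $BN$-pair with finite Weyl group
(\cite{Ca}, Chapters 8 and 13). The Borel subgroup $B_{j}$ normalizes the
$p$-subgroup $U_{j}$ generated by the positive root subgroups, and
$1<U_{j}<T_{j}$. The group $T_{j}$ is a directed union of groups of the same
type over finite subfields, each of which meets $U_{j}$ in a Sylow $p$-subgroup.
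Hence $U_{j}$ is a maximal $p$-subgroup of $T_{j}$, and
$U=U_{1}\times\cdots\times U_{s}$ is a maximal $p$-subgroup of $N$.

Put $A=N_{Q}(U)$. This is a proper subgroup containing
$B=B_{1}\times\cdots\times B_{s}$. By (P2) and the Frattini argument, $Q=AN$.
Applying (P5) in each factor, we find $x\in N$ with $N=BxBxB$. Therefore
$Q=AxAxA$. Finally, every normal subgroup of finite index in $Q$ contains the
infinite simple groups $T_{j}$, so $A$ is profinitely dense.
\end{proof}

\section{Proximal elements\label{Sect_proximal}}

In this section and the next, $Q$ is a group of almost simple type which is
uncountable or non-periodic, and $\kappa=|Q|$. We first choose an absolute value
on $K$. Recall that a non-archimedean absolute value extends to every extension
field.

\begin{lemma}
\label{Lem_abs}After replacing $K$ by an algebraically closed subfield if
necessary, there is an absolute value on $K$ with the following properties.

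(a) Some element of $Q_{0}$ has an eigenvalue $\lambda$ with $|\lambda|\neq1$ on
some $\bH$-module.

(b) If $\kappa$ is uncountable, there are a subfield $E\supseteq k$ on which the
absolute value is trivial, and a set $Y\subseteq Q_{0}\cap\bH(E)$ of cardinality
$\kappa$, such that every proper closed subset of $\bH$ meets $Y$ in a finite
set.
\end{lemma}

\begin{proof}
1. $\kappa$ is countable. We may assume that $K$ is countable. We claim that
some element of $Q_{0}$ has, on some $\bH$-module, an eigenvalue $\lambda$ which
is not a root of unity. Suppose not. As $Q_{0}$ is not periodic, it then contains
a unipotent element $u$ of infinite order. So $K$ has characteristic zero and
embeds in $\mathbb{C}$. On an irreducible $\bH$-module, and for $y\in Q_{0}$, the
function $m\mapsto\tr(u^{m}y)$ is a bounded polynomial on $\mathbb{Z}$, hence
constant. Thus $\tr((u-1)y)=0$. By density and Burnside's theorem, $Q_{0}$ spans
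the full matrix algebra, so $u$ acts trivially. Complete reducibility now gives
$u=1$, a contradiction.

If $\lambda$ is transcendental over the prime field, extend the $\lambda$-adic
absolute value to $K$. Otherwise $\lambda$ is an algebraic number, and by
Kronecker's theorem $|\lambda|\neq1$ at some place of $\mathbb{Q}(\lambda)$. This
absolute value extends to $K$ even if it is archimedean, since every embedding
$\mathbb{Q}(\lambda)\rightarrow\mathbb{C}$ extends to the countable field $K$.

2. $\kappa$ is uncountable. For a field $F$ with $k\subseteq F\subseteq K$, call
$y\in\bH$ \emph{generic over $F$} if no non-zero function in
$F[\bH]=F\otimes_{k}k[\bH]$ vanishes at $y$. Equivalently, the field $F(y)$
generated by the coordinates of $y$ has transcendence degree $\dim\bH$ over $F$.
If $|F|<\kappa$, then $Q_{0}$ contains such an element by Lemma \ref{Lem_cover}.
So we can choose recursively $y_{\nu}\in Q_{0}$, for $\nu<\kappa$, generic over
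the field generated by $k$ and the preceding elements. Any $m$ of the $y_{\nu}$
generate a field of transcendence degree $m\dim\bH$ over $k$. Hence each
$y_{\nu}$ is generic over the field generated by $k$ and all the others.

Put $Y=\{y_{\nu}\mid 0<\nu<\kappa\}$ and $E=k(Y)$. On a faithful module defined
over $k$, some coefficient of the characteristic polynomial is a non-constant
function on $\bH$. As $y_{0}$ is generic over $E$ and $\bH$ is connected, the
value of this function at $y_{0}$ is transcendental over $E$. So $y_{0}$ has an
eigenvalue $\lambda$ transcendental over $E$. Extend to $K$ the $\lambda$-adic
absolute value of $E(\lambda)$, which is trivial on $E$.

Finally, let $0\neq\phi\in K[\bH]$. Write $\phi=\sum c_{i}\phi_{i}$, where the
$c_{i}\in K$ are linearly independent over $E$ and $0\neq\phi_{i}\in E[\bH]$.
Every zero of $\phi$ in $Y$ is a zero of $\phi_{1}$. But $\phi_{1}$ is defined
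over $k(Y_{1})$ for some finite $Y_{1}\subseteq Y$, so it has no zero in
$Y\setminus Y_{1}$. This proves (b).
\end{proof}

Fix this absolute value. An invertible linear map $g$ is \emph{proximal} if it
has exactly one eigenvalue $\lambda$ of largest absolute value, counted with
algebraic multiplicity. The Jordan form shows that $\lambda^{-n}g^{n}$ then
converges to a projection of rank one. Over local fields, versions of the next
two lemmas are well known (\cite{Tits}, \cite{MS}, \cite{AMS}, \cite{BG}). We
include proofs because our field need not be locally compact.

\begin{lemma}
\label{Lem_simult}Let $V_{1},\ldots,V_{m}$ be irreducible $\bH$-modules, on each
of which some element of $Q_{0}$ is proximal. Then some element of $Q_{0}$ is
proximal on all of them.
\end{lemma}

\begin{proof}
By induction, let $g\in Q_{0}$ be proximal on $V_{1},\ldots,V_{m-1}$, and let
$h\in Q_{0}$ be proximal on $V_{m}$. Fix a non-principal ultrafilter
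$\mathcal{U}$ on $\mathbb{N}$. The bounded sequences in $K$, modulo those tending
to zero along $\mathcal{U}$, form a field $\widehat{K}\supseteq K$. Divide the
matrix of $g^{n}$ on $V_{i}$ by an entry of largest absolute value. The
resulting sequence defines a non-zero matrix $P_{i}$ over $\widehat{K}$. Define
$P_{i}'$ in the same way from $h$. For each $i$, one of $P_{i}$, $P_{i}'$ has
rank one, by proximality.

By Burnside's theorem, the function $(u,u')\mapsto\tr(P_{i}uP_{i}'u')$ is not
identically zero on $\bH\times\bH$. Its zero set is closed, as one sees by
expanding its coefficients in a $K$-basis of $\widehat{K}$. Since
$Q_{0}\times Q_{0}$ is dense in the irreducible variety $\bH\times\bH$, there are
$u,u'\in Q_{0}$ for which all $m$ traces are non-zero. Each $P_{i}uP_{i}'u'$ then
has rank one, and exactly one non-zero eigenvalue counted with multiplicity.

Order the eigenvalues of the correspondingly rescaled matrices of
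$g^{n}uh^{n}u'$ on $V_{i}$ by absolute value. They form bounded sequences, whose
classes in $\widehat{K}$ are the eigenvalues of $P_{i}uP_{i}'u'$. So all but one
of these sequences tend to zero along $\mathcal{U}$. Hence $g^{n}uh^{n}u'$ is
proximal on every $V_{i}$ for $\mathcal{U}$-almost all $n$.
\end{proof}

\begin{lemma}
\label{Lem_module}The group $\bH Q$ has a representation on a space $V$ with
$\dim V\geq2$, such that $V$ is an irreducible $\bH$-module and, for some
$h\in Q_{0}$, both $h$ and $h^{-1}$ are proximal on $V$.
\end{lemma}

\begin{proof}
Write $\bH Q=\bH\rtimes\Gamma_{Q}$ with $\Gamma_{Q}\leq\Gamma$. The character
group of $\bT$ is $\mathbb{Z}\Delta$. For a dominant $\omega\in\mathbb{Z}\Delta$,
let $L(\omega)$ be the irreducible module of highest weight $\omega$, and put
$\operatorname{supp}\omega=\{\alpha\in\Delta\mid\langle\omega,\alpha^{\vee}\rangle>0\}$.
Using the Weyl group, we can conjugate the semisimple part of any $g\in\bH$ to
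some $t\in\bT$ with $|\alpha(t)|\geq1$ for all $\alpha\in\Delta$. Put
$\theta(g)=\{\alpha\in\Delta\mid|\alpha(t)|>1\}$. We claim that
\begin{equation}
g\text{ is proximal on }L(\omega)\iff\operatorname{supp}\omega\subseteq\theta(g).
\label{Eq_prox}
\end{equation}
Every weight has the form $\chi=\omega-\sum n_{\alpha}\alpha$ with
$n_{\alpha}\geq0$, so $|\chi(t)|\leq|\omega(t)|$. If
$\alpha\in\operatorname{supp}\omega\setminus\theta(g)$, then the weight
$s_{\alpha}\omega\neq\omega$ gives equality, and $g$ is not proximal. On the other
hand, every weight $\chi\neq\omega$ has $n_{\alpha}>0$ for some
$\alpha\in\operatorname{supp}\omega$. Otherwise $\omega-\chi$ would be orthogonal to
$\omega$, and $\chi$ would be longer than the highest weight. As $\omega$ has
multiplicity one, (\ref{Eq_prox}) follows. It shows in particular that
$\theta(g)$ does not depend on the choice of $t$.

Let $\Theta=\bigcup_{g\in Q_{0}}\theta(g)$, which is non-empty by Lemma
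\ref{Lem_abs}(a). Conjugating by $Q$, we see that $\Theta$ is
$\Gamma_{Q}$-invariant. It is also invariant under $-w_{0}$, where $w_{0}$ is the
longest element of the Weyl group, because $\theta(g^{-1})=-w_{0}\theta(g)$. Let
$\omega_{\alpha}$ be the fundamental weights, and let $c$ be the index of
$\mathbb{Z}\Delta$ in the weight lattice. Lemma \ref{Lem_simult}, applied to the
modules $L(c\omega_{\alpha})$ with $\alpha\in\Theta$, gives $h\in Q_{0}$ with
$\theta(h)=\Theta$. Then $\theta(h^{-1})=\Theta$ too. So $h$ and $h^{-1}$ are
proximal on $V=L(\omega)$, where $\omega=c\sum_{\alpha\in\Theta}\omega_{\alpha}\neq0$.

Each $\gamma\in\Gamma_{Q}$ fixes $\omega$. Hence there is a unique isomorphism
from $V$ to its twist by $\gamma$ which fixes a chosen highest weight vector. By
uniqueness, these maps extend the action of $\bH$ to $\bH\rtimes\Gamma_{Q}$.
\end{proof}

\section{The ping-pong construction\label{Sect_pingpong}}

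We will choose a free basis which contains, for every group element $g$, three
elements $a,b,c$ with $agb=xcx$. Here $x$ is the same for all $g$.

Keep $V$ and $h$ from Lemma \ref{Lem_module}. Give $V$ the maximum norm in a
basis for which the action of $\bH$ is defined over $k$, and give $V^{\ast}$ and
$\operatorname{End}(V)$ the operator norms. Limits and boundedness refer to these
norms. We write $v\otimes f$ for the map $z\mapsto f(z)v$.

A \emph{flag} $[v,f]$ is a pair of non-zero elements $v\in V$, $f\in V^{\ast}$
with $f(v)=0$, each taken up to a scalar. The group $\GL(V)$ acts by
$g[v,f]=[gv,f\circ g^{-1}]$. Flags $\zeta=[v,f]$ and $\zeta'=[v',f']$ are
\emph{transversal}, written $\zeta\pitchfork\zeta'$, if $f(v')\neq0$ and
$f'(v)\neq0$. A sequence $(g_{n})$ in $\GL(V)$ has \emph{type} $(\zeta,\zeta')$
if, for suitable non-zero scalars $s_{n},t_{n}$,
\[
s_{n}g_{n}\longrightarrow v\otimes f',\qquad t_{n}g_{n}^{-1}\longrightarrow v'\otimes f.
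\]
Suppose that $(g_{n})$ has type $(\zeta,\zeta')$. Multiplying limits gives three
rules.

(F1) The sequence $(g_{n}^{-1})$ has type $(\zeta',\zeta)$. For $u,w\in\GL(V)$,
the sequence $(ug_{n}w^{-1})$ has type $(u\zeta,w\zeta')$.

(F2) If $(g_{n}')$ has type $(\vartheta,\vartheta')$ and
$\zeta'\pitchfork\vartheta$, then $(g_{n}g_{n}')$ has type $(\zeta,\vartheta')$.

(F3) If $\vartheta\pitchfork\zeta'$, then the flags $g_{n}\vartheta$ have
representatives converging to $(v,f)$.

Since $V$ is an irreducible module and $\bH$ is an irreducible variety, we also
have:

(F4) For any flags $\zeta,\zeta'$, the set $\{u\in\bH\mid u\zeta\pitchfork\zeta'\}$
is open and non-empty.

Let $\lambda_{+}$ and $\lambda_{-}$ be the eigenvalues of $h$ of largest and
smallest absolute value. Then $\lambda_{+}^{-n}h^{n}\rightarrow v_{+}\otimes f_{+}$
and $\lambda_{-}^{n}h^{-n}\rightarrow v_{-}\otimes f_{-}$, where
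$hv_{\pm}=\lambda_{\pm}v_{\pm}$ and $f_{\pm}\circ h=\lambda_{\pm}f_{\pm}$. As
$\lambda_{+}\neq\lambda_{-}$, the pairs
\[
\xi=[v_{+},f_{-}],\qquad\eta=[v_{-},f_{+}]
\]
are flags, and $(h^{n})$ has type $(\xi,\eta)$.

\begin{lemma}
\label{Lem_types}Let $\zeta,\zeta'\in Q_{0}\xi$ be transversal. Then there is a
sequence $(g_{n})$ in $Q_{0}$ such that $(g_{n}^{m})$ has type $(\zeta,\zeta')$
for every $m\geq1$.
\end{lemma}

\begin{proof}
By (F4), choose $y\in Q_{0}$ with $y\eta\pitchfork\eta$. By (F1) and (F2),
$(h^{n}yh^{-n})$ has type $(\xi,\xi)$. If $\zeta=u\xi$ and $\zeta'=w\xi$ with
$u,w\in Q_{0}$, then $g_{n}=uh^{n}yh^{-n}w^{-1}$ has type $(\zeta,\zeta')$. Now
apply (F2) repeatedly.
\end{proof}

Call a family of flags $(\zeta_{i})_{i\in I}$ \emph{separated} if it has a
bounded family of representatives $(v_{i},f_{i})$ such that
\[
\varepsilon_{i}:=\inf_{j\neq i}\min\{|f_{i}(v_{j})|,|f_{j}(v_{i})|\}>0\qquad
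\text{for every }i\in I.
\]
We need the following form of the ping-pong lemma.

\begin{lemma}
\label{Lem_pingpong}Let $(\zeta_{i})_{i\in I}$ be an infinite separated family.
For each $s$ in a set $S$, let $(g_{s,n})_{n}$ be a sequence of type
$(\zeta_{s^{+}},\zeta_{s^{-}})$, where the indices $s^{+},s^{-}$ ($s\in S$) are
all distinct. Then there are integers $N_{s}$ such that, for any choice of
$n_{s}\geq N_{s}$, the elements $g_{s,n_{s}}$ freely generate a free group.
\end{lemma}

\begin{proof}
The absolute value is non-trivial, so after a common rescaling we have
$\Vert v_{i}\Vert,\Vert f_{i}\Vert\leq1$, and hence $\varepsilon_{i}\leq1$. Put
$D_{i}=\{z\in V\mid\Vert z-v_{i}\Vert<\varepsilon_{i}/2\}$ and
$X_{i}=K^{\times}D_{i}$. For $j\neq i$ we have
$|f_{i}(v_{j})|\geq\max\{\varepsilon_{i},\varepsilon_{j}\}$, so
\begin{equation}
\Vert z\Vert\leq2\quad\text{and}\quad|f_{i}(z)|\geq\varepsilon_{i}/2\qquad
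(z\in D_{j},\ j\neq i). \label{Eq_far}
\end{equation}
If $\Vert cg-v_{l}\otimes f_{i}\Vert<\varepsilon_{i}\varepsilon_{l}/8$ for some
$c\in K^{\times}$, then (\ref{Eq_far}) gives
$\Vert cf_{i}(z)^{-1}gz-v_{l}\Vert<\varepsilon_{l}/2$ for all such $z$. That is,
$gX_{j}\subseteq X_{l}$ for all $j\neq i$. Hence there is $N_{s}$ such that, for
$n\geq N_{s}$,
\[
g_{s,n}X_{j}\subseteq X_{s^{+}}\quad(j\neq s^{-}),\qquad
g_{s,n}^{-1}X_{j}\subseteq X_{s^{-}}\quad(j\neq s^{+}).
\]
Let $w$ be a non-empty reduced word in the $g_{s,n_{s}}$. Choose $j\in I$
different from the indices $s^{\pm}$ of its letters. Applying the letters one at
a time, we get $wv_{j}\in X_{l}$ for some $l\neq j$. Then
$f_{j}(wv_{j})\neq0$ by (\ref{Eq_far}), whereas $f_{j}(v_{j})=0$. So $w\neq1$.
\end{proof}

\begin{lemma}
\label{Lem_separated}Let $(g_{\nu})_{\nu<\kappa}$ be elements of $Q$, and put
$J=\kappa\times\{1,2,3,4\}$. There are $x\in Q_{0}$ and flags
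$\xi_{j}\in Q_{0}\xi$ ($j\in J$) such that the family
$(x^{e}\xi_{j})_{(j,e)\in J\times\{0,1\}}$ is separated, and
$g_{\nu}\xi_{\nu,4}\pitchfork\xi_{\nu,3}$ for every $\nu$.
\end{lemma}

\begin{proof}
By (F4), choose $x\in Q_{0}$ with $x\xi\pitchfork\xi$. If $\kappa$ is
uncountable, take $x$ in the set $Y$ of Lemma \ref{Lem_abs}. Order $J$
lexicographically, so that it has order type $\kappa$. We choose $u_{j}\in Q_{0}$
recursively, so that $\xi_{j}=u_{j}\xi$ satisfies:

(i) $x\xi_{j}\pitchfork\xi_{j}$.

(ii) Both $\xi_{j}$ and $x\xi_{j}$ are transversal to $\xi$, to $x\xi$, and to
$\xi_{i}$ and $x\xi_{i}$ for all $i<j$.

(iii) If $j=(\nu,4)$, then $g_{\nu}\xi_{j}\pitchfork\xi_{\nu,3}$.

These conditions ask $u_{j}$ to lie in fewer than $\kappa$ open subsets of $\bH$.
Each subset is non-empty: the one in (i) contains $1$, and (F4) applies to the
others. Once the conditions hold, the members of our family are pairwise
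transversal. It remains to make the choices so that the family is separated.

1. $\kappa$ is uncountable. Each of the open sets omits only finitely many
elements of $Y$, so we can take $u_{j}\in Y$. Every member of the family then has
a representative $(yv_{+},f_{-}\circ y^{-1})$ with $y\in\bH(E)$. These
representatives are bounded, since the absolute value is trivial on $E$. The
pairings $f_{-}(y^{-1}y'v_{+})$ all lie in one finite-dimensional $E$-subspace of
$K$, spanned by the products of a coordinate of $f_{-}$ and a coordinate of
$v_{+}$. Non-zero elements of $K$ with distinct absolute values are linearly
independent over $E$, so these pairings have only finitely many absolute values.
For distinct members they are non-zero. Thus the family is separated.

2. $\kappa$ is countable. The admissible $u_{j}\in\bH$ form a non-empty open set
$O$. Choose $u\in O\cap Q_{0}$ with $u\xi\pitchfork\eta$, and let $Z_{m}$ be the
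closure of $\{h^{n}u\mid n\geq m\}$. These closed sets decrease, so
$Z_{m+1}=Z_{m}$ for some $m$. Since $Z_{m}=h^{m}Z_{0}$ for every $m$, they are
all equal, and they all contain $u$. Hence $h^{n}u\in O$ for infinitely many $n$.

By (F3), taking $u_{j}=h^{n}u$ for a large such $n$ gives $\xi_{j}$ a
representative as close to $(v_{+},f_{-})$ as we wish. So we can make the
representatives of the $\xi_{j}$ converge to $(v_{+},f_{-})$, and we use their
images under $x$ for the $x\xi_{j}$. These representatives are bounded. The
pairings of a fixed member with the other members are non-zero, and they converge
to its pairings with $\xi$ and with $x\xi$, which are non-zero by (ii). Thus the
family is separated.
\end{proof}

\begin{proposition}
\label{Prop_free}Let $Q$ be of almost simple type, and uncountable or
non-periodic. Let $G\rightarrow Q$ be an epimorphism, with $|G|=|Q|$. Then
$G=(AxA)^{2}$ for some $x\in G$ and some profinitely dense free subgroup $A<G$
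of rank $|G|$.
\end{proposition}

\begin{proof}
Let $G$ act on $V$ through $Q$. List all pairs consisting of an element of $G$
and a positive integer as $(g_{\nu},m_{\nu})$, $\nu<\kappa$. Apply Lemma
\ref{Lem_separated} to the images of the $g_{\nu}$, and lift the resulting
element to $x\in G$. By Lemma \ref{Lem_types}, there are sequences of $m_{\nu}$-th
powers in $G$,
\[
(a_{\nu,n})\text{ of type }(x\xi_{\nu,1},\xi_{\nu,3}),\qquad
(b_{\nu,n})\text{ of type }(\xi_{\nu,4},\xi_{\nu,2}).
\]
Since $\xi_{\nu,3}\pitchfork g_{\nu}\xi_{\nu,4}$, rules (F1) and (F2) show that
$(a_{\nu,n}g_{\nu}b_{\nu,n})$ has type $(x\xi_{\nu,1},\xi_{\nu,2})$. Hence
\[
c_{\nu,n}:=x^{-1}a_{\nu,n}g_{\nu}b_{\nu,n}x^{-1}\quad\text{has type}\quad
(\xi_{\nu,1},x\xi_{\nu,2}).
\]
The six flags attached to $\nu$ are distinct members of the separated family,
and different $\nu$ use different members. By Lemma \ref{Lem_pingpong} we can
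choose one large $n$ for each $\nu$, so that the resulting elements
$a_{\nu},b_{\nu},c_{\nu}$ ($\nu<\kappa$) map to a free basis of a subgroup of
$\GL(V)$. They are then a free basis of a subgroup $A\leq G$. Moreover
\begin{equation}
g_{\nu}=a_{\nu}^{-1}\,x\,c_{\nu}\,x\,b_{\nu}^{-1}\qquad(\nu<\kappa),
\label{Eq_word}
\end{equation}
so $G=(AxA)^{2}$.

Suppose that $x\in A$. Take $\nu$ with $g_{\nu}=1$, and consider the homomorphism
$A\rightarrow\mathbb{Z}/2$ sending $c_{\nu}$ to $1$ and the rest of the basis to
$0$. Applied to (\ref{Eq_word}), it gives $0=1$. Hence $x\notin A$, and $A$ is
proper.

Finally, let $N\trianglelefteq G$ have finite index $m$, and let $g\in G$. Take
$\nu$ with $(g_{\nu},m_{\nu})=(xgx,m)$. Then $a_{\nu},b_{\nu}\in N$, so
$c_{\nu}\in gN$. Thus $AN=G$.
\end{proof}

\section{$\gcp(G)=3$ for a non-solvable linear $G$}

\begin{proof}[Proof of Theorem \ref{Th_main}]
1. $G$ is virtually solvable. Then $G/R(G)$ is finite and non-solvable. By
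\cite{CGLMS}, Theorem 2, it is the square of a double coset of a proper subgroup.
The result follows from Lemma \ref{Lem_basic}.

2. $G$ is not virtually solvable. By Lemma \ref{Lem_reduction} it has a quotient
$Q$ of almost simple type. If $Q$ is periodic, apply Proposition
\ref{Prop_periodic}. Otherwise apply Proposition \ref{Prop_free} to the identity
map of $Q$. In both cases $Q$ is the square of a double coset of a proper
profinitely dense subgroup. By Lemma \ref{Lem_basic} we may enlarge this subgroup
to a maximal subgroup of infinite index, and its preimage in $G$ has all the
stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_free}]
If (a) holds, then $|G|\leq|A|^{3}=|A|$, which gives (b). A non-abelian free
group has no non-trivial solvable normal subgroup, so it meets $R(G)$ trivially.
Hence (b) implies (c).

Assume (c). Then $G$ is not virtually solvable, and we use the notation of Lemma
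\ref{Lem_reduction}. The group $G/ZR(G)$ is the quotient of $G/R(G)$ by a finite
normal subgroup, so it is non-periodic and has cardinality $|G|$. The same is
therefore true of $G/Z$, which embeds in $Q_{1}\times\cdots\times Q_{r}$. If $G$
is countable, choose $i$ with $Q_{i}$ non-periodic. If $G$ is uncountable, choose
$i$ with $|Q_{i}|=|G|$. In both cases Proposition \ref{Prop_free} applies to
$\pi_{i}$, and with Lemma \ref{Lem_basic} it gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_rings}]
For a prime ideal $\mathfrak{p}$, the image of $G$ in
$\GL_{n}(\Lambda/\mathfrak{p})$ is linear. If one of these images is
non-solvable, we are done by Theorem \ref{Th_main} and Lemma \ref{Lem_basic}.
Otherwise, by (P1), some term $G^{(d)}$ of the derived series is trivial modulo
every prime ideal, hence modulo the nilradical. The matrices congruent to $1$
modulo a nilpotent ideal form a nilpotent group. So $G\cap\GL_{n}(\Lambda_{1})$
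is solvable for every Noetherian subring $\Lambda_{1}\subseteq\Lambda$. Taking
finitely generated subrings, we see that $G$ is locally solvable, and if
$\Lambda$ is Noetherian then $G$ is solvable. This contradicts the hypothesis.
\end{proof}

\section{Wreath products with no conjugate factorization}

\begin{proof}[Proof of Proposition \ref{Prop_wreath}]
Let $D=\bigoplus_{i\in I}T_{i}$ be the base group, and suppose that
$G=A^{g_{1}}\cdots A^{g_{m}}$ with $A<G$. By Lemma \ref{Lem_basic} we may take $A$
maximal and non-normal. Maximal subgroups of a locally nilpotent group are normal
(\cite{Ro}, 12.1.5), so $D\not\leq A$. Hence $G=AD$. In particular $A$ permutes
the $T_{i}$ transitively, and we may take all $g_{j}$ in $D$.

For $a\in A$ we have $a^{g_{j}}=a\cdot(g_{j}^{-1})^{a}g_{j}$, and conjugation
preserves the size of supports in $D$. So every element of $G$ has the form $ad$,
with $a\in A$, $d\in D$ and
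$|\operatorname{supp}d|\leq c:=2\sum_{j}|\operatorname{supp}g_{j}|$. Writing
$C=A\cap D$, we obtain:
\begin{equation}
\text{each element of $D$ differs from one of $C$ in at most $c$ coordinates.}
\label{Eq_close}
\end{equation}

If one coordinate projection $C\rightarrow T_{i}$ is not surjective, then by
transitivity none is. An element of $D$ with $c+1$ coordinates outside the
respective images would then violate (\ref{Eq_close}). So all the projections are
surjective. Let $C_{i}$ be their kernels.

Suppose that $C_{i}=C_{i'}$ for some $i\neq i'$. By transitivity there are
infinitely many disjoint pairs with this property. An element of $D$ with exactly
one non-trivial coordinate in each of $c+1$ such pairs again violates
(\ref{Eq_close}). So the $C_{i}$ are distinct. As $T$ is non-abelian simple, it
follows that $C$ projects onto the product of any finite set of factors.

Fix $i\in I$ and $u\in C$ with $u_{i}\neq1$. Choose $w\in C$ which is trivial on
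$\operatorname{supp}u\setminus\{i\}$ and has $[u_{i},w_{i}]\neq1$. Then
$1\neq[u,w]\in C\cap T_{i}$. This intersection is normal in $T_{i}$, because $C$
projects onto $T_{i}$, so $T_{i}\leq C$. Hence $D\leq A$, a contradiction.
\end{proof}

\end{document}
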